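\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Short Proofs of the Varma--Yoshida Average Sensitivity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Varma and Yoshida proved that global minimum cut has a polynomial-time $(2+\eps)$-approximation with average sensitivity $n^{O(1/(\eps\,\mathsf{OPT}))}$. We give a half-page proof that also improves the ratio to $1+\eps$. It uses a single distribution on cuts, supported on near-minimum cuts, in which deleting an edge can raise only the probabilities of the cuts crossed by that edge. We also give short proofs of their theorems on $(1-\eps)$-approximate matching, minimum $s$-$t$ cut and $2$-coloring, each with a stronger bound than the original.
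\end{abstract}

\section{Introduction}

Let $G=(V,E)$ have $n\ge2$ vertices and $m$ edges. For distributions $\mu,\mu'$ on sets, the earth mover's distance $W(\mu,\mu')$ is the minimum of $\E|X\sd X'|$ over couplings of $X\sim\mu$ and $X'\sim\mu'$. The \emph{average sensitivity} of a randomized algorithm $A$ is
\[
 \beta(G)=\frac1m\sum_{e\in E}W\bigl(A(G),A(G-e)\bigr).
\]
Taking the maximum over $e$ instead gives the \emph{worst-case sensitivity}. Cuts and colorings are output as vertex sets, and matchings as edge sets. We write $\lambda$ for the minimum cut value of $G$ and $\nu$ for its maximum matching size.

Varma and Yoshida~\cite{VY} introduced this notion and proved several theorems about it, none labelled as the main one. We take the main theorem to be the one on global minimum cut, the algorithm that their abstract singles out. Their matching theorem has the longest proof and a comparable claim, so we reprove it in full too. The last two sections treat $s$-$t$ cuts and $2$-coloring.

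\subsection*{Previous results}

\paragraph{Global minimum cut.}
For $\eps\in(0,1)$, \cite[Theorem 4.1]{VY} gives a polynomial-time $(2+\eps)$-approximation with $\beta(G)\le n^{O(1/(\eps\lambda))}$. Following Gupta et al.~\cite{GLMRT}, the algorithm samples from a Gibbs distribution truncated to small cuts. The proof introduces the untruncated distribution and bounds its tail by summing Karger's cut-counting bound~\cite{Karger} over all cut values. It then estimates the expected cut value, compares partition functions, and transfers the result back to the truncated distributions. I know of no later simplification or improvement.

\paragraph{Matching.}
For fixed $\eps$, \cite[Section 6.3]{VY} finds in polynomial time a matching of expected size at least $(1-\eps)\nu$, with
\begin{equation}\label{eq:old}
 \beta(G)\le \nu^{\frac c{c+1}}\cdot O\Bigl(\bigl(\tfrac{\eps}{1-\eps}\log n\bigr)^{\frac1{c+1}}+\eps^{-\frac{3c}{c+1}}\Bigr),\qquad c=O(1/\eps^2).
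\end{equation}
The proof starts from the query complexity analysis of Yoshida, Yamamoto and Ito~\cite{YYI} (see~\cite{DMM} for a simpler analysis of the underlying greedy procedure). It adds a reduction from sensitivity to queries, a noisy degree threshold, a second algorithm for dense graphs, and two composition theorems.

Yoshida and Zhang~\cite{YZ} used the Gibbs distribution on matchings to get worst-case sensitivity $\Delta^{O(1/\eps)}$ for maximum degree $\Delta$, and $\sqrt n\,(\eps^{-1}\log n)^{O(1/\eps)}$ in general. They use the Heilmann--Lieb theorem for the approximation ratio, and a sparsifier from an entropy-regularized linear program for large degrees. A polylogarithmic worst-case bound for fixed $\eps$ is reported in~\cite[Section 1.3]{FHY}; I have not seen its proof.

\paragraph{Minimum $s$-$t$ cut and $2$-coloring.}
By rounding a regularized linear program, \cite[Section 5]{VY} obtains an $s$-$t$ cut with expected additive error $O(n^{2/3})$ and sensitivity $O(n^{2/3})$. Liu et al.~\cite{LVYZ} give Lipschitz bounds that depend on the algebraic connectivity. For $2$-coloring, \cite[Section 7]{VY} proves a lower bound of $\Omega(n)$.

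\subsection*{What is new}

\begin{theorem}\label{thm:cut}
For $0<\eps\le1$ there is an algorithm, running in time polynomial in the input size and $1/\eps$, that always outputs a cut of value at most $(1+\eps)\lambda$ and, for $\lambda\ge1$, has
\[
 \beta(G)\le 8\bigl(n^{12/(\eps\lambda)}-1\bigr).
\]
\end{theorem}

Since $8(x-1)\le x^8$ for $x\ge1$, this implies the theorem of~\cite{VY}, with ratio $1+\eps$ in place of $2+\eps$. (Their bound is vacuous for $\lambda=0$.) The proof needs no auxiliary distribution and no tail sum. Its parameters depend only on $n$ and $\eps$. By contrast, the temperature in~\cite{VY} depends on $\lambda$, which can change when an edge is deleted. The only result we use without proof is that minimum cuts can be computed in polynomial time.

\begin{theorem}\label{thm:matching}
Let $0<\eps<1$ and $k=\lceil2/\eps\rceil$. There is an $n^{O(1/\eps)}$-time algorithm that outputs a matching of expected size at least $(1-\eps)\nu$ and has $\beta(G)\le30\,\nu^{k/(k+1)}$.
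\end{theorem}

This is~\eqref{eq:old} with $c=O(1/\eps)$ and with the second factor replaced by a constant. As a function of $n$ it is weaker than the later bounds above, so the contribution is the proof. We use the distribution of~\cite{YZ} on the whole graph, with no degree reduction and no facts about roots of polynomials. Outside results enter only in the running time.

\begin{theorem}\label{thm:st}
For every integer $1\le r\le n$ there is a polynomial-time algorithm for minimum $s$-$t$ cut with additive error always at most $n/r$ and worst-case sensitivity at most $2r$. In particular, both can be $O(\sqrt n)$.
\end{theorem}

\begin{theorem}\label{thm:color}
For $n\ge3$, every algorithm that $2$-colors bipartite graphs has $\beta(G)\ge n/8$ on some $n$-vertex graph.
\end{theorem}

\paragraph{Conventions.}
Algorithms may flip coins of rational bias. We use three standard properties of $W$. It is a metric. It is convex, meaning that $W(\sum_iq_i\mu_i,\sum_iq_i\mu_i')\le\sum_iq_iW(\mu_i,\mu'_i)$ for probabilities $q_i$. Finally, if all the sets involved are within distance $D$ of each other, then $W\le D\cdot\TV$, where
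\[
 \TV(\mu,\mu')=\sum_S\max\{0,\mu'(S)-\mu(S)\}.
\]

\section{Global minimum cut: proof of Theorem~\ref{thm:cut}}

Represent a cut by its side $S\neq\emptyset$ that avoids a fixed vertex $v_1$, and let $c(S)$ be the number of edges crossing it. If $G$ is disconnected, output any cut of value $0$. Assume from now on that $G$ is connected, and let $\mathcal F=\{S:c(S)\le2\lambda\}$. Karger's bound, reproved below, says that $|\mathcal F|\le n^4$.

\step{The algorithm.}
Let $\delta=n^{-4}$ and $p=\lceil5\eps^{-1}\log_2n\rceil$. Output the cut $S$ with probability
\[
 \boxed{\ \mu(S)=\max\Bigl\{0,\ \frac{\tau}{c(S)^p}-\delta\Bigr\}\ }
\]
where $\tau>0$ is chosen to make the total mass $1$. There is exactly one such $\tau$, because the total mass is continuous in $\tau$, starts at $0$, and increases strictly and without bound once it is positive.

\step{Approximation.}
A minimum cut has probability at most $1$, so $\tau\le(1+\delta)\lambda^p$. Hence $\mu(S)>0$ implies $c(S)^p<\tau/\delta\le(n^4+1)\lambda^p$. Since $n^4+1\le n^5\le2^{\eps p}\le(1+\eps)^p$,
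\begin{equation}\label{eq:support}
 \mu(S)>0\quad\Longrightarrow\quad c(S)<(1+\eps)\lambda .
\end{equation}

\step{Sensitivity.}
If $\lambda=1$, the trivial bound $\beta(G)\le n$ suffices. Let $\lambda\ge2$ and put $\rho=(1-1/\lambda)^{-p}$. Fix an edge $e$, and use primes for the connected graph $G-e$. As $c'\le c$, the normalization forces $\tau'\le\tau$.

Suppose that $S$ gains probability, that is, $\mu'(S)>\mu(S)$. Then $e$ crosses $S$, because $\tau'\le\tau$. Also $S\in\mathcal F$, because \eqref{eq:support} for $G-e$ gives $c(S)-1=c'(S)<2\lambda$. Finally $c'(S)\ge(1-1/\lambda)c(S)$, so
\[
 \mu'(S)+\delta=\frac{\tau'}{c'(S)^p}\le\rho\,\frac{\tau}{c(S)^p}\le\rho\,\bigl(\mu(S)+\delta\bigr).
\]
Thus only cuts $S\in\mathcal F$ ever gain. Each gains for at most $c(S)\le2\lambda$ choices of $e$, and by at most $(\rho-1)(\mu(S)+\delta)$ each time. Therefore
\[
 \beta(G)\le\frac nm\sum_{e\in E}\TV(\mu,\mu')
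 \le\frac{2\lambda n}{m}\,(\rho-1)\sum_{S\in\mathcal F}\bigl(\mu(S)+\delta\bigr)\le8(\rho-1).
\]
The last step uses $\delta|\mathcal F|\le1$ and $\lambda n\le2m$, which holds because every degree is at least $\lambda$. Since $(1-1/\lambda)^\lambda\ge1/4$ and $p\le6\eps^{-1}\log_2n$, we have $\rho\le4^{p/\lambda}\le n^{12/(\eps\lambda)}$, as required.

\medskip
This completes the analysis. For completeness we prove the two standard facts, counting and listing small cuts, that~\cite{VY} cites.

\step{Karger's bound \cite{Karger}.}
For $n\le4$ there are at most $7$ cuts. Otherwise, contract uniformly random edges, discarding loops, until four vertices remain. With $j$ vertices left there are at least $j\lambda/2$ edges. So a given $S\in\mathcal F$ has none of its edges contracted with probability at least $\prod_{j=5}^n(1-4/j)=1/\binom n4$. At most $7$ cuts survive any run, so $|\mathcal F|\le7\binom n4\le n^4$.

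\step{Running time.}
List $\mathcal F$ by branching, as in~\cite{VaYa}, on whether each of $v_2,\dots,v_n$ lies in $S$. Once $S$ is nonempty, its cheapest completion is found by one minimum $s$-$t$ cut computation. Abandon the branch if this costs more than $2\lambda$. Every surviving node with $S\ne\emptyset$ leads to a member of $\mathcal F$, so there are $O(n^5)$ nodes.

Sort $\mathcal F$ by value as $S_1,S_2,\dots$. By~\eqref{eq:support}, the support of $\mu$ is $\{S_1,\dots,S_j\}$ for some $j$, and then $\tau=(1+j\delta)/\sum_{i\le j}c(S_i)^{-p}$. Try each $j$ until the masses on $\mathcal F$ sum to $1$. All numbers are rationals of polynomial length. \qed

\section{Matching: proof of Theorem~\ref{thm:matching}}

For $z\ge1$, let $\pi_H$ be the distribution on the matchings of a graph $H$ given by $\pi_H(M)=z^{|M|}/Z_H$, where $Z_H=\sum_Mz^{|M|}$. Recursions like the following one appear in~\cite{CG,YZ}, where they give bounds in terms of the maximum degree. We count the remaining edges instead, so a vertex of high degree pays for itself.

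\begin{lemma}\label{lem:vertex}
For every graph $H$ and vertex $v$, we have $W(\pi_H,\pi_{H-v})\le\sqrt{z\,|E(H)|}$.
\end{lemma}

\begin{proof}
Induct on $|E(H)|$. If $v$ is isolated, the distance is $0$. Otherwise put $a=z\deg(v)$ and $y=\sqrt{z\,|E(H-v)|}$, so that $a+y^2=z|E(H)|$.

Conditioned on $v$ being unmatched, $\pi_H$ equals $\pi_{H-v}$. Conditioned on $uv\in M$, it equals $\pi_{H-v-u}$ with the edge $uv$ added, which by induction is within distance $1+y$ of $\pi_{H-v}$. Moreover,
\[
 \Pr[uv\in M]=zZ_{H-v-u}/Z_H\le zZ_{H-v}/Z_H=z\Pr[v\text{ unmatched}],
\]
so $v$ is matched with probability at most $a/(1+a)$. By convexity and Cauchy--Schwarz,
\[
 W(\pi_H,\pi_{H-v})\le\frac a{1+a}\,(1+y)\le\frac a{1+a}\sqrt{\frac1a+1}\,\sqrt{a+y^2}\le\sqrt{a+y^2}.\qedhere
\]
\end{proof}

\step{The algorithm.}
If $m=0$, output $\emptyset$. Otherwise let $b$ be the ceiling of a uniformly random number in $[3m/\nu,\,6m/\nu]$, and output a sample from $\pi_G$ with $z=b^k$. Note that $3m/\nu\le b\le7m/\nu$. We first assume that the sample is exact.

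\step{Approximation.}
Let $K$ be the number of matchings of $G$. Each has at most $\nu\le m$ edges, so $K(\nu/m)^\nu\le\sum_j\binom mj(\nu/m)^j=(1+\nu/m)^m\le3^\nu$. Hence $K\le b^\nu$. For fixed $b$, Jensen's inequality and $Z_G\ge z^\nu$ give
\[
 z^{\E[\nu-|M|]}\le\E\bigl[z^{\nu-|M|}\bigr]=Kz^\nu/Z_G\le b^\nu=z^{\nu/k}.
\]
So $\E|M|\ge(1-1/k)\nu\ge(1-\eps/2)\nu$.

\step{Sensitivity for fixed $b$.}
Let $e=uv$. Conditioned on $e\notin M$, $\pi_G$ equals $\pi_{G-e}$. Conditioned on $e\in M$, it equals $\pi_{G-u-v}$ with $e$ added. By two applications of Lemma~\ref{lem:vertex}, this is within distance $1+2\sqrt{zm}\le3\sqrt{zm}$ of $\pi_{G-e}$. It is also within distance $2\nu$, as any two matchings of $G$ are. Now $\sum_e\Pr[e\in M]\le\nu$ and $zm\le b^{k+1}\nu$. Bounding a minimum by a weighted geometric mean,
\[
 \frac1m\sum_eW(\pi_G,\pi_{G-e})
 \le\frac{3\nu}m\min\{\nu,\sqrt{zm}\}
 \le\frac{3\nu}m\,\nu^{\frac{k-1}{k+1}}(zm)^{\frac1{k+1}}
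 \le\frac{3\nu b}m\,\nu^{\frac k{k+1}}\le21\,\nu^{\frac k{k+1}}.
\]

\step{The change in $b$.}
We may assume $\nu\ge2$, since $\beta(G)\le2\nu$. For $0<x\le x'$, the uniform distributions on $[x,2x]$ and $[x',2x']$ are at total variation distance at most $2(1-x/x')$.

If deleting $e$ leaves $\nu$ unchanged, the law of $b$ therefore moves by at most $2/m$. Otherwise $e$ lies in every maximum matching, and there are at most $\nu$ such edges. For these, $\frac m\nu\le\frac{m-1}{\nu-1}\le\frac m{\nu-1}$, so the law of $b$ moves by at most $2/\nu$. The sum over all $e$ is at most $4$, and so replacing the law of $b$ for $G$ by that for $G-e$ costs at most $2\nu\cdot4/m\le8$ on average. By convexity and the triangle inequality, $\beta(G)\le21\nu^{k/(k+1)}+8$.

\step{Running time.}
Compute $\nu$ by Edmonds' algorithm~\cite{Edmonds}. Jerrum and Sinclair (\cite{JS89}; see \cite[Proposition 12.4]{JS96}) showed that, for every graph, one can sample a matching whose law is within total variation distance $\eta$ of $\pi_G$ in time polynomial in $n$, $z$ and $\log(1/\eta)$. Here $z\le(7m)^k$, and we take $\eta=\eps/(2n)$. This lowers $\E|M|$ by at most $\eta\nu\le\eps\nu/2$ and raises $\beta(G)$ by at most $4\nu\eta\le1$. \qed

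\section{Minimum $s$-$t$ cut: proof of Theorem~\ref{thm:st}}

Here a cut is a set $S$ with $s\in S$ and $t\notin S$. We replace the regularized linear program of~\cite{VY} by a parametric minimum cut. The link between the two, and the nesting of parametric cuts, are classical~\cite{Chambolle,GGT}.

\step{The algorithm.}
Choose $\theta$ uniformly in $[0,1/r]$, and output the cut $S_\theta$ minimizing $f_\theta(S)=c(S)+\theta|S|$. The additive error is at most $\theta n\le n/r$.

We ignore the $O(n^2)$ values of $\theta$ that are fractions with denominator at most $n$. For any other $\theta$, all minimizers have the same size. By submodularity the union of two minimizers is a minimizer, so $S_\theta$ is unique, and it is constant on each interval between ignored values. To run the algorithm, pick an interval with probability proportional to its length and let $\theta$ be its midpoint. Join $t$ to every other vertex by an extra edge of capacity $\theta$, and compute a minimum cut.

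\step{Sensitivity.}
Let $S$ be the unique minimizer of a function $f$, and let $T$ minimize a submodular function $g$. From $g(S\cup T)+g(S\cap T)\le g(S)+g(T)$ we get $g(S\cup T)\le g(S)$ and $g(S\cap T)\le g(S)$. So, writing $h=f-g$,
\begin{equation}\label{eq:uncross}
 h(S\cup T)\le h(S)\ \Rightarrow\ T\subseteq S,
 \qquad
 h(S\cap T)\le h(S)\ \Rightarrow\ S\subseteq T .
\end{equation}
Taking $f=f_\theta$ and $g=f_{\theta'}$ with $\theta<\theta'$ shows that $S_\theta$ shrinks as $\theta$ grows.

Now fix $e=uv$, and let $g_\theta$ and $T_\theta$ be the objective and its minimizer for $G-e$. Then $h=f_\theta-g_\theta$ is the indicator that $e$ is cut. By~\eqref{eq:uncross}, $T_\theta\subseteq S_\theta$ if $S_\theta$ contains both $u$ and $v$, and $S_\theta\subseteq T_\theta$ otherwise. As $S_\theta$ shrinks, the first case holds below some $\theta_0\in[0,1/r]$ and the second above it.

The function $\varphi(\theta)=\min f_\theta-\min g_\theta$ takes values in $[0,1]$. It is continuous and piecewise linear, with slope $|S_\theta|-|T_\theta|$. Using the same $\theta$ on both graphs,
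\[
 \E|S_\theta\sd T_\theta|=r\int_0^{\theta_0}\varphi'-r\int_{\theta_0}^{1/r}\varphi'
 =r\bigl(2\varphi(\theta_0)-\varphi(0)-\varphi(1/r)\bigr)\le2r .
\]
This proves the theorem. \qed

\section{Two-coloring: proof of Theorem~\ref{thm:color}}

We use paths, as in~\cite{VY}, but replace their counting argument by a symmetry. Let $n$ be odd, let $P$ be the path along a uniformly random ordering $v_1,\dots,v_n$ of the vertices, and let $e_i=v_iv_{i+1}$.

For even $i$, let $Q$ be the path obtained by reversing the first $i$ vertices. Its ordering is also uniform, and deleting the $i$th edge of $P$ or of $Q$ leaves the same two-component graph. The vertices $v_1$ and $v_{i+1}$ get equal colors in $P$ and different colors in $Q$. So any colorings of $P$ and $Q$ disagree on a whole component, and the triangle inequality gives
\[
 2\,\E\,W\bigl(A(P),A(P-e_i)\bigr)\ge\min\{i,n-i\}.
\]
Reading the path backwards gives the same bound for odd $i$. Averaging over $1\le i\le n-1$ yields $\E\,\beta(P)\ge(n+1)/8$. For even $n$, use a path on $n-1$ vertices together with an isolated vertex. \qed

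\begin{thebibliography}{99}\small

\bibitem{Chambolle} A.~Chambolle. Total variation minimization and a class of binary MRF models. \emph{EMMCVPR}, 2005.

\bibitem{CG} Z.~Chen and Y.~Gu. Fast sampling of $b$-matchings and $b$-edge covers. \emph{SODA}, 2024. arXiv:2304.14289.

\bibitem{DMM} M.~Dalirrooyfard, K.~Makarychev and S.~Mitrovi\'c. A simple average-case analysis of recursive randomized greedy MIS. arXiv:2604.01462.

\bibitem{Edmonds} J.~Edmonds. Paths, trees, and flowers. \emph{Canad. J. Math.} 17:449--467, 1965.

\bibitem{FHY} N.~Fleming, M.~Hopkins and Y.~Yoshida. Sensitivity and locality lower bounds via low-soundness Label Cover. arXiv:2604.02582.

\bibitem{GGT} G.~Gallo, M.~Grigoriadis and R.~Tarjan. A fast parametric maximum flow algorithm and applications. \emph{SIAM J. Comput.} 18(1):30--55, 1989.

\bibitem{GLMRT} A.~Gupta, K.~Ligett, F.~McSherry, A.~Roth and K.~Talwar. Differentially private combinatorial optimization. \emph{SODA}, 2010.

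\bibitem{JS89} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18(6):1149--1178, 1989.

\bibitem{JS96} M.~Jerrum and A.~Sinclair. The Markov chain Monte Carlo method: an approach to approximate counting and integration. In \emph{Approximation Algorithms for NP-hard Problems}, PWS, 1996.

\bibitem{Karger} D.~Karger. Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm. \emph{SODA}, 1993.

\bibitem{LVYZ} Q.~C.~Liu, G.~Velegkas, Y.~Yoshida and F.~Zhou. Pointwise Lipschitz continuous graph algorithms. arXiv:2405.08938.

\bibitem{VY} N.~Varma and Y.~Yoshida. Average sensitivity of graph algorithms. \emph{SIAM J. Comput.} 52, 2023. Numbering follows arXiv:1904.03248.

\bibitem{VaYa} V.~Vazirani and M.~Yannakakis. Suboptimal cuts: their enumeration, weight and number. \emph{ICALP}, 1992.

\bibitem{YYI} Y.~Yoshida, M.~Yamamoto and H.~Ito. Improved constant-time approximation algorithms for maximum matchings and other optimization problems. \emph{SIAM J. Comput.} 41(4):1074--1093, 2012.

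\bibitem{YZ} Y.~Yoshida and Z.~Zhang. Low-sensitivity matching via sampling from Gibbs distributions. arXiv:2511.16918, November 2025.

\bibitem{EMMZ} A.~Epasto, M.~Mahdian, V.~Mirrokni and M.~Zampetakis. Optimal approximation--smoothness tradeoffs for soft-max functions. \emph{NeurIPS}, 2020. arXiv:2010.11450.

\bibitem{MA} A.~Martins and R.~Astudillo. From softmax to sparsemax: a sparse model of attention and multi-label classification. \emph{ICML}, 2016.

\end{thebibliography}

\paragraph{Further credit.}
The distribution in Section~2 combines the scale-free weights of the power mechanism~\cite{EMMZ} with clipping at zero, as in sparsemax~\cite{MA}. Summing over the edges that cross each cut and then using $\lambda n\le2m$ comes from~\cite{VY}. So does the idea, used in Section~3, of randomizing a parameter of order $m/\nu$.

\end{document}
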